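# Guided Berry Phase Estimation is BQP-Complete for the Uniform Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that guided Berry phase estimation is BQP-complete for the one-dimensional spin-1/2 Heisenberg model in a site-dependent magnetic field. Every bond carries the same isotropic coupling, of either sign, and only the field on the central spin varies along the loop. The Berry phase is exactly $0$ or $\pi$, and the guiding state is a product of constant-size blocks. Earlier hardness results for $2$-local qubit systems used two-dimensional lattices and bond-dependent couplings. Our main tool is a theorem showing that the uniform Heisenberg chain, with polynomially bounded fields, reproduces the ground energy, gap and ground state of any nearest-neighbour qudit chain. When an energy threshold replaces the guiding state, the same families give a $\mathsf{UQMA}\cap\mathsf{coUQMA}$-complete problem, which proves a conjecture of Waite. We also show that the ground-energy problem for this chain is QMA-complete, answering a question of Gharibian, Karaiskos and Rudolph.

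## I. Introduction

A gapped ground state carried around a loop of Hamiltonians returns with a geometric phase [1]. An antiunitary symmetry restricts this phase to $0$ or $\pi$, and the resulting invariant is used to distinguish phases of spin chains [2]. Chains are also where classical methods work best. It is therefore natural to ask whether the known computational hardness of the Berry phase reaches the simplest of them.

We show that it does. Write $\boldsymbol\sigma=(X,Y,Z)$, fix $J\in\{+1,-1\}$, and consider the family on $n=2\ell+1$ spins
$$
H(s)=J\sum_{i=-\ell}^{\ell-1}\boldsymbol\sigma_i\cdot\boldsymbol\sigma_{i+1}+\sum_{i=-\ell}^{\ell}\mathbf B_i\cdot\boldsymbol\sigma_i+r\big(\sin(2\pi s)X_0+\cos(2\pi s)Z_0\big),\tag{1}
$$
where $s\in[0,1]$, $|\mathbf B_i|\le\mathrm{poly}(n)$ and $0<r\le(2\pi)^{-2}$. Given a guiding state and an inverse-polynomial gap, deciding whether its Berry phase is $0$ or $\pi$ is BQP-complete.

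### A. Prior Work

Hayakawa, Sakamoto and Kiumi [3] proved that Berry phase estimation for $5$-local families is BQP-complete with a guiding state, and $\mathsf{UQMA}\cap\mathsf{coUQMA}$-complete with an energy threshold. Waite [4] extended the guided result, at inverse-polynomial precision, to $2$-local families on square and triangular lattices, including weighted Heisenberg interactions with fields. The $2$-local threshold case was left there as a conjecture.

Sakamoto and Fujii [5] proved hardness for a phase that is exactly $0$ or $\pi$. Their result holds on the square lattice for every non-2SLD interaction set, with adjustable couplings and a driven region of constant size. Two ideas that we use appear in their work: the answer determines the winding of an effective two-level system, and two mirror-image copies of the construction protect a symmetry. Their theorem needs no fields, so ours does not contain it. For the uniform chain, fields are indispensable (Remark 5.6).

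The reductions of Refs. [4,5] route interactions through the plane and do not apply to a line. Ground-energy estimation on a line has long been known to be QMA-complete for qudits [6,7]. Gharibian, Karaiskos and Rudolph [8] recently settled the qubit case, using bond-dependent XYZ couplings. They also announce a version with a period-13 coupling pattern and bounded fields, and ask whether identical Heisenberg couplings with arbitrary fields suffice. Like them, we compress operators onto symmetric subspaces of qubit blocks. Their reduction is stated for the ground energy, whereas we also need the gap and the ground state, so we give a separate construction.

Mediator gadgets originate in Ref. [9]. Schuch and Verstraete [10] used spins pinned by strong fields to obtain uniform Heisenberg couplings in two dimensions.

### B. Summary of Techniques and Results

**From qudits to qubits.** A ferromagnetic block of qubits behaves as one large spin, which is visible from both of its ends. Joining two blocks that carry $k$-body terms produces an arbitrary $(k+1)$-body term at second order. A constant number of such doublings gives enough control to embed any qudit chain.

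**From qubits to uniform couplings.** A pinned spin transmits only two spin components, so it generates coupling matrices of rank at most two. We recover the third component with a three-spin gadget that fits on a line. This gadget gives only matrices of positive determinant, and a two-spin mediator supplies the other sign. The outcome is the simulation theorem, Theorem 4.9.

**One driven spin.** We encode a computation in the magnetisation of the end spin of a static chain. A probe spin placed between this chain and its mirror image feels the magnetisation as a shift of its field. The shift decides whether the field winds around zero. This gives our main result, Theorem 5.3, without any derivative estimates for the gadgets. Theorem 5.4 and Corollary 5.5 treat the threshold and ground-energy problems.

### C. Organisation

Section II fixes the problems, and Section III sets up the notion of simulation. Section IV contains the gadget reductions, and Section V the hardness results. Section VI concludes. Proofs are in the appendices, one for each technical section.

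## II. Preliminaries

We write $\lambda_0(H)\le\lambda_1(H)\le\cdots$ for the eigenvalues of $H$, and call $\lambda_1-\lambda_0$ its gap. The *compression* of $A$ by an isometry $\mathcal V$ is $\mathcal V^\dagger A\mathcal V$. Distances between unit vectors are minimised over a global phase.

A *link* with real $3\times3$ matrix $M$ is the interaction $\boldsymbol\sigma_i^TM\boldsymbol\sigma_j$. For a unit vector $\mathbf n$, put $P_{\mathbf n}=I-\mathbf n\mathbf n^T$.

### A. Berry Phase Definition

Let $H(s)$ be a $\mathrm C^2$ family with $H(1)=H(0)$ and a non-degenerate ground state, with projector $P(s)$. Transport a ground state by $\partial_s\phi=[\partial_sP,P]\phi$. Then $\phi(s)$ remains a ground state [11], and the Berry phase $\vartheta$ is defined by $\phi(1)=e^{i\vartheta}\phi(0)$.

The first assertion below is standard [2].

**Lemma 2.1.** *Suppose an antiunitary $\Theta$ with $\Theta^2=I$ commutes with every $H(s)$. Then $\vartheta\in\{0,\pi\}$. Suppose further that $\psi(s)$ is a continuous family of $\Theta$-invariant vectors with $P(s)\psi(s)\ne0$ and $\psi(1)=\nu\psi(0)$, where $\nu=\pm1$. Then $e^{i\vartheta}=\nu$.*

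See Appendix A for the proof.

### B. Problem Statement

> **Guided-State Berry Phase Estimation (GSBPE)** [3,4].
>
> *Instance:* A closed $\mathrm C^2$ family of local Hamiltonians on $n$ qubits, with polynomially bounded norm and derivatives and with gap at least $1/\mathrm{poly}(n)$. Two arcs separated by at least $1/\mathrm{poly}(n)$. A classical description of an efficiently preparable state $\xi$ with $|\langle\xi|\phi(0)\rangle|^2\ge\delta_0$.
>
> *Problem:* Promised that $\vartheta$ lies in one of the arcs, decide which.

In the *energy-threshold* variant, $\xi$ is replaced by a number lying between $\lambda_0(H(0))$ and $\lambda_1(H(0))$, at distance at least $1/\mathrm{poly}(n)$ from both.

A problem in $\mathsf{UQMA}\cap\mathsf{coUQMA}$, also called $\mathsf{dUQMA}$ [3], has one verifier for each answer. The acceptance operator of the verifier for the correct answer has one eigenvalue at least $2/3$. All other eigenvalues of both acceptance operators are at most $1/3$.

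We use two containments from Ref. [3]: GSBPE is in BQP for $\delta_0\ge1/\mathrm{poly}(n)$, and the threshold variant is in $\mathsf{UQMA}\cap\mathsf{coUQMA}$.

## III. Simulation of Spin Chains

### A. Definitions and Basic Properties

A *chain* is a sum of on-site and nearest-neighbour terms on a line of sites of bounded dimension. Multiples of the identity are always allowed. Its *size* is the sum of its description length and the largest norm of a term.

Each chain comes with a *read-out* $O$, an observable of norm at most one on its first site. For chains of spins, the read-out must be the component of the first spin along a unit vector.

**Definition 3.1.** A class $\mathcal A$ *simulates* a class $\mathcal B$ if the following holds. Given $H\in\mathcal B$ of size $\Lambda$ and $\varepsilon,\gamma\in(0,1)$, one can compute $\tilde H\in\mathcal A$ and an isometry $\mathcal V=\bigotimes_i\mathcal V_i$. The running time and the size of $\tilde H$ are $\mathrm{poly}(\Lambda,1/\varepsilon,1/\gamma)$. Each $\mathcal V_i$ maps site $i$ into $O(1)$ consecutive sites. Moreover:

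- **(C1)** $|\lambda_j(\tilde H)-\lambda_j(H)|\le\varepsilon$ for $j=0,1$.
- **(C2)** If $H$ has gap at least $\gamma$ and ground state $\phi$, every ground state of $\tilde H$ is within $\varepsilon$ of $\mathcal V\phi$.
- **(C3)** The read-outs satisfy $\|\mathcal V^\dagger\tilde O\mathcal V-\alpha O-\beta\|\le\varepsilon$ for computed reals $\beta$ and $\alpha\in[\alpha_0,1]$. The constant $\alpha_0>0$ depends only on the two classes.

Simulations compose. Run the first with accuracy $\min(\varepsilon,\gamma)/4$, which turns a gap of $\gamma$ into a gap of at least $\gamma/2$, and run the second with the same accuracy and gap parameter $\gamma/2$. A constant number of compositions keeps all sizes polynomial.

### B. The Perturbative Estimate

Every reduction uses the following variant of the second-order lemma of Bravyi and Hastings [12]. First-order reductions are the case $V=0$.

**Lemma 3.2.** *Let $H_0\succeq0$ have pseudoinverse $\Sigma$, and let $\mathcal V$ be an isometry onto $\ker H_0$. Let $V,W$ be Hermitian, with $\mathcal V^\dagger V\mathcal V=0$ and $\|V\|,\|W\|,\|\Sigma\|\le\Lambda$, where $\Lambda\ge1$. Suppose*
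$$\|H-\mathcal V^\dagger(W-V\Sigma V)\mathcal V\|\le\delta',\qquad \delta:=\delta'+10\Lambda^5/t\le1 ,$$
*where $t>0$. Then $\tilde H=t^2H_0+tV+W$ satisfies $|\lambda_j(\tilde H)-\lambda_j(H)|\le\delta$ for $j<\dim\ker H_0$. If $H$ has gap at least $\gamma\in(0,1]$ and ground state $\phi$, every ground state of $\tilde H$ is within $5\delta/\gamma$ of $\mathcal V\phi$.*

See Appendix B for the proof. No bound on $\|H_0\|$ is needed.

In our second-order reductions, $H_0$ is a sum of penalties on disjoint registers, and each summand of $V$ excites only its own penalties. Hence $\mathcal V^\dagger V\Sigma V\mathcal V$ has no cross terms between gadgets, and it suffices to compute one gadget.

**Remark 3.3 (Precision).** Each gadget solves an algebraic problem of constant size, such as a diagonalisation. We compute an exact solution for a slightly perturbed target, and $\delta'$ absorbs the perturbation. We then round the output within its class. This is possible because rational unit vectors, rational rotations and rational matrices of rank at most two are dense in their respective sets. By the Weyl and Davis–Kahan inequalities, sufficiently fine inverse-polynomial rounding preserves (C1)–(C3). We do not mention rounding again.

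## IV. Perturbative Gadget Reductions

All statements of this section are proved in Appendix C.

### A. From Qudit Chains to Qubit Chains

Let $\mathrm{Sym}^m$ be the symmetric subspace of $m$ qubits, with Dicke basis $|0\rangle,\dots,|m\rangle$ labelled by Hamming weight. For an operator $T$ on $k\le m$ qubits, let $[T]_m$ be the compression of $T\otimes I$ to $\mathrm{Sym}^m$. The *spin* of this site is $\mathbf s=([X]_m,[Y]_m,[Z]_m)$. We use four classes.

- $\mathcal C_d$ consists of all chains of $d$-level sites.
- $\mathcal P_d\subset\mathcal C_d$ has a single product term $B_i\otimes A_{i+1}$ on each bond, with Hermitian factors.
- $\mathcal S_k$ has sites $\mathrm{Sym}^m$ with $m=2^{k-1}$. Its on-site terms are $[T]_m$ with $T$ acting on $k$ qubits, and its links are $\mathbf s_i^TM_i\mathbf s_{i+1}$.
- $\mathcal T_K$ has sites $\mathrm{span}\{|0\rangle,\dots,|K\rangle\}\subset\mathrm{Sym}^m$ with $m=2^K$. Its on-site terms are arbitrary, and its links and read-out are formed from the compressed spins.

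**Lemma 4.1.** *$\mathcal P_{d'}$ simulates $\mathcal C_d$, where $d'=d(d^2+1)^2$.*

A single product term can excite many pairs of levels. The resulting energy denominators form an invertible Cauchy matrix, which lets one product term generate any interaction.

**Lemma 4.2.** *$\mathcal T_{9d}$ simulates $\mathcal P_d$.*

**Lemma 4.3.** *$\mathcal S_{K+1}$ simulates $\mathcal T_K$.*

**Lemma 4.4 (Doubling).** *$\mathcal S_k$ simulates $\mathcal S_{k+1}$ for every $k\ge1$.*

The class $\mathcal S_1$ is the class $\mathcal Q$ of all qubit chains.

### B. From Qubit Chains to the Uniform Heisenberg Chain

The following subclasses of $\mathcal Q$ allow arbitrary fields and restrict the link matrices.

| Class | Condition on the links |
|---|---|
| $\mathcal Q_+$ | $\det M_i\ge0$ |
| $\mathcal Q_2$ | $\operatorname{rank}M_i\le2$ |
| $\mathcal X$ | $M_i=-w_iP_{\mathbf n_i}$ with $w_i\ge1/2$ |
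| $\mathcal H_J$ | $M_i=tJI$, with one $t>0$ for the whole chain |

**Lemma 4.5.** *$\mathcal Q_+$ simulates $\mathcal Q$.*

**Lemma 4.6.** *$\mathcal Q_2$ simulates $\mathcal Q_+$.*

**Lemma 4.7.** *$\mathcal X$ simulates $\mathcal Q_2$.*

**Lemma 4.8.** *For $J=\pm1$, $\mathcal H_J$ simulates $\mathcal X$. The simulator keeps all fields, inserts a spin $q$ in each bond $(i,j)$, and replaces the link $-wP_{\mathbf n}$ by*
$$
\frac{t^2}{w}(1-\mathbf n\cdot\boldsymbol\sigma_q)+tJ(\boldsymbol\sigma_i+\boldsymbol\sigma_j)\cdot(\boldsymbol\sigma_q-\mathbf n)+w\,(2-\mathbf n\cdot\boldsymbol\sigma_i-\mathbf n\cdot\boldsymbol\sigma_j).\tag{2}
$$

For fixed $d$, these lemmas are applied a constant number of times. Composing them gives the following.

**Theorem 4.9 (Simulation theorem).** *For every fixed $d$ and $J=\pm1$, both $\mathcal X$ and $\mathcal H_J$ simulate $\mathcal C_d$.*

## V. Extended Hardness Results

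The propositions, theorems and corollary of this section are proved in Appendix D.

### A. History States on a Line

We need a history-state chain whose output sits at one end. We use Kitaev's construction [13] with a sweeping head, as in Ref. [6], and a non-uniform clock weight, as in Ref. [14]. Our clock is locally checkable, which keeps the gap estimate short.

**Proposition 5.1.** *Take a circuit of $T$ nearest-neighbour two-qubit gates on $p$ qubits, padded so that $p\ge3$ is odd and $T$ is even. Each input is an ancilla $|0\rangle$ or a witness qubit. For $\mu\in(0,1]$, put*
$$N=p(T+1),\qquad L=N(N+1),\qquad \omega=\frac{\mu^2}{1+(L-1)\mu^2}.$$
*One can efficiently construct $H_{\rm hist}\succeq0$ in $\mathcal C_{225}$, on $(N+1)/2$ sites, with these properties.*

1. *Its kernel is an isometric image of the witness space, and its nonzero eigenvalues are at least $L^{-2}$.*
2. *On the kernel, the expectation of its read-out $O$ is $\omega\Pr[\text{qubit }p\text{ outputs }1]$. A nearest-neighbour projector $F$ has expectation $\omega\Pr[\text{qubit }p-1\text{ outputs }0]$.*
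3. *Without witness qubits, its ground state has squared overlap at least $1-L\mu^2$ with a known basis state.*

### B. Driving a Single Spin

A bar denotes the mirror image of the complex conjugate of a state or a chain.

**Proposition 5.2.** *Let $G\in\mathcal X$ have $N_G$ spins, gap at least $\gamma$ and ground state $\phi$. Put $\mathbf v=\langle\phi|\boldsymbol\sigma_1|\phi\rangle$. Suppose we are given $|c|\le2$ and $\tau\in(0,1/12]$ with $|v_z-c|\ge\tau$, and let $\eta\in(0,1/10]$.*

*For either $J$, one can construct a family (1) on $4N_G+1$ spins. The running time, fields and inverse gap are polynomial in the size of $G$ and in $1/\gamma,1/\tau,1/\eta$. Moreover:*

1. *$\vartheta=\pi$ if $v_z>c$, and $\vartheta=0$ if $v_z<c$.*
2. *The ground state of $H(0)$ is within $3\eta$ of $\bar\phi\otimes|1\rangle\otimes\phi$, tensored with known single-spin states.*
3. *If $|\lambda_0(G)|\le\varepsilon_*$, a valid energy threshold can be computed. Here $\varepsilon_*=1/\mathrm{poly}(1/\gamma,1/\tau,1/\eta)$ does not depend on the size of $G$.*

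### C. Improved Hardness to the Heisenberg Chain

**Theorem 5.3 (Main theorem).** *Fix $J=\pm1$. For every $\delta_0\in[1/\mathrm{poly}(n),1-1/\mathrm{poly}(n)]$, GSBPE is BQP-complete for families of the form (1). Hardness holds with $\vartheta=\pi$ on yes-instances and $\vartheta=0$ on no-instances, and with a guiding state that is a product of states on $O(1)$ consecutive spins.*

A path is a subgraph of the square and triangular lattices, and such a product is a semi-classical encoded subset state with a one-element subset. Theorem 5.3 therefore implies the main theorem and main corollary of Ref. [4].

**Theorem 5.4.** *Fix $J=\pm1$. The energy-threshold variant is $\mathsf{UQMA}\cap\mathsf{coUQMA}$-complete for families of the form (1), even when $\vartheta\in\{0,\pi\}$.*

This proves the conjecture of Ref. [4]. For instances with a threshold, it also answers the question of Ref. [5] about constant precision without a guiding state.

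**Corollary 5.5.** *Fix $J=\pm1$. The Local Hamiltonian problem for $J\sum_i\boldsymbol\sigma_i\cdot\boldsymbol\sigma_{i+1}+\sum_i\mathbf B_i\cdot\boldsymbol\sigma_i$, with polynomially bounded fields, is QMA-complete.*

**Remark 5.6.** Non-collinear fields are necessary in Theorem 5.3. Suppose all fields, including the driven one, stay parallel to the $z$-axis. If $J=+1$, conjugate every second spin by $Z$. For either sign, $H(s)$ is then real with non-positive off-diagonal entries. Its unique ground state has a non-negative representative, which is continuous and periodic, so Lemma 2.1 gives $\vartheta=0$.

## VI. Conclusion

Guided Berry phase estimation retains its full complexity in one dimension, with one isotropic coupling constant, one driven spin and an exactly quantised phase. The computation is specified entirely by the fields and the length of the chain.

The results are asymptotic. The block lengths and the degrees of the polynomials bounding the fields are constant but extremely large, and we have not tried to reduce them.

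### A. Open Questions

1. Does hardness persist with $|J|=1$ and fields bounded by a constant?
2. What is the complexity when all fields lie in one plane? This case lies between Remark 5.6 and Theorem 5.3.
3. What happens in two or more dimensions for a constant gap, bounded terms and a polynomially long loop? This question from Ref. [5] is not addressed here.

## Appendix A: Proofs of Main Results in Section II

**Proof of Lemma 2.1.** Since $\Theta$ preserves the ground-state line and is antilinear, we can choose the phase of $\phi(0)$ so that $\Theta\phi(0)=\phi(0)$. The vector $\Theta\phi(s)$ solves the same transport equation as $\phi(s)$, so the two agree. Applying $\Theta$ to $\phi(1)=e^{i\vartheta}\phi(0)$ shows that $e^{i\vartheta}$ is real.

The overlap $f(s)=\langle\psi(s)|\phi(s)\rangle$ of two $\Theta$-invariant vectors is real. It is continuous and never zero, so its sign is constant. The claim follows from $f(1)=\nu e^{i\vartheta}f(0)$. ∎

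## Appendix B: Proofs of Main Results in Section III

**Proof of Lemma 3.2.** Let $\Pi_+=I-\mathcal V\mathcal V^\dagger$. Since $\|H\|\le3\Lambda^3$, it suffices to consider real $z$ with $|z|\le5\Lambda^3$. On the range of $\Pi_+$, write
$$D(z)=\Pi_+(\tilde H-z)\Pi_+=t^2(H_0+R).$$
As $t\ge10\Lambda^5$, we have $\|R\|\le2\Lambda/t$. Hence $D(z)\succ0$, and the Neumann series gives
$$\|t^2D^{-1}\|\le2\Lambda,\qquad\|t^2D^{-1}-\Sigma\|\le4\Lambda^3/t.$$

The Schur complement of $D(z)$ in $\tilde H-z$ is therefore
$$
S(z)=\mathcal V^\dagger\big[W-z-(V+W/t)\,t^2D^{-1}\,(V+W/t)\big]\mathcal V=H-z+E(z),
$$
where $\|E(z)\|\le\delta'+4\Lambda^5/t+6\Lambda^3/t\le\delta$. Since $D(z)\succ0$, the operators $\tilde H-z$ and $S(z)$ have equally many negative eigenvalues. Taking $z=\lambda_j(H)-\delta$, and then $z$ just above $\lambda_j(H)+\delta$, proves the eigenvalue bound.

Write a unit ground state of $\tilde H$ as $\mathcal Vx+y$ with $y=\Pi_+y$, and put $z=\lambda_0(\tilde H)$. The eigenvalue equation gives $y=-D^{-1}\Pi_+(tV+W)\mathcal Vx$ and $S(z)x=0$. Thus
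$$\|y\|\le4\Lambda^2/t\le\delta,\qquad\|(H-\lambda_0(H))x\|\le2\delta.$$
The component of the state orthogonal to $\mathcal V\phi$ has norm at most $\delta+2\delta/\gamma\le3\delta/\gamma$. Its distance from $\mathcal V\phi$ is at most $\sqrt2$ times this. ∎

## Appendix C: Proofs of Main Results in Section IV

In each proof we specify $H_0$, $V$ and $W$, and apply Lemma 3.2 with polynomially large $t$. Unless stated otherwise, the read-out carries over with $\alpha=1$ and $\beta=0$.

### 1. From qudit chains to qubit chains

**Proof of Lemma 4.1.** Fix positive semidefinite matrices $F_1,\dots,F_{d^2}$ that form a basis of the Hermitian $d\times d$ matrices. Write a given bond term as $\sum_aF_a\otimes D_a$ with $D_a$ Hermitian. The Cauchy matrix $C_{ab}=1/(a+b)$, for $1\le a,b\le d^2$, is invertible. Put
$$G_b=\lambda I-\sum_a(C^{-1})_{ba}D_a,$$
with $\lambda$ large enough that every $G_b\succeq0$.

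Give each site a left and a right register with levels $0,\dots,d^2$, and let $H_0$ assign energy $a$ to level $a$. On the bond, take $V=B\otimes A$, where
$$
B=\sum_{a\ge1}\sqrt{F_a}\otimes(|a\rangle\langle0|+|0\rangle\langle a|),\qquad A=\sum_{b\ge1}\sqrt{G_b}\otimes(|b\rangle\langle0|+|0\rangle\langle b|).
$$
Here $B$ uses the right register of the left site, and $A$ the left register of the right site. Then $\mathcal V^\dagger V\mathcal V=0$, and
$$
-\mathcal V^\dagger V\Sigma V\mathcal V=-\sum_{a,b}\frac{F_a\otimes G_b}{a+b}=\sum_aF_a\otimes D_a-\lambda\sum_{a,b}C_{ab}F_a\otimes I .
$$
The last term is on-site. Let $W$ cancel it and supply the original on-site terms. ∎

**Proof of Lemma 4.2.** Let $K=9d$ and $m=2^K$. Write $x,z$ for the compressed spin components and $\hat N$ for the Hamming weight. Then $z=1-2\hat N/m$. The operator $x$ connects only consecutive weights, with
$$x_w:=\langle w+1|x|w\rangle=\sqrt{(w+1)(m-w)}/m>0.$$

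We claim that there is a constant $\kappa>0$ with the following property. For all Hermitian $A,B$ on $\mathbb C^d$ of norm at most one, some isometry $U:\mathbb C^d\to\mathbb C^{K+1}$ satisfies
$$U^\dagger xU=\kappa B,\qquad U^\dagger\hat NU=6d-1+\kappa A.\tag{3}$$

Diagonalise $B=\sum_{j=0}^{d-1}b_j|e_j\rangle\langle e_j|$ and put
$$U_0=\sum_j\sqrt{\frac{\kappa|b_j|}{2x_{3j}}}\,\big(|3j\rangle+\operatorname{sgn}(b_j)|3j+1\rangle\big)\langle e_j| .$$
Then $U_0^\dagger xU_0=\kappa B$, while $U_0^\dagger U_0$ and $U_0^\dagger\hat NU_0$ are $O(\kappa)$. For a small constant $\kappa$, the matrix $\Gamma=I-U_0^\dagger U_0$ is positive definite, and
$$\Gamma^{-1/2}\big(6d-1+\kappa A-U_0^\dagger\hat NU_0\big)\Gamma^{-1/2}=\sum_{j=0}^{d-1}c_j|f_j\rangle\langle f_j|$$
has all its eigenvalues $c_j$ in $[6d-2,6d]$. We may therefore write $c_j=3(d+j)p_j+3(2d+j)(1-p_j)$ with $p_j\in[0,1]$. Put
$$U_1=\sum_j\big(\sqrt{p_j}\,|3(d+j)\rangle+\sqrt{1-p_j}\,|3(2d+j)\rangle\big)\langle f_j|\,\Gamma^{1/2}.$$
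The weights used by $U_1$ differ by at least two from each other and from those used by $U_0$. So $U_1^\dagger xU_1=0$, and all cross terms between $U_0$ and $U_1$ vanish. Hence $U=U_0+U_1$ is an isometry satisfying (3).

Now write the target bond terms as $g_iB_i\otimes A_{i+1}$ with $\|A_i\|,\|B_i\|\le1$. Set $A_1=O$, and set $B=0$ on the last site. At each site, take $H_0=I-UU^\dagger$ for the corresponding $U$, and take $V=0$.

By (3), $-z_i$ compresses to $\alpha A_i+\beta$, with $\alpha=2\kappa/m$ and a constant $\beta$. The link $-g_ix_iz_{i+1}/(\kappa\alpha)$ therefore compresses to the desired bond term plus an on-site term. Any on-site term $h$ is the compression of $UhU^\dagger$, so $W$ can match the target exactly. The read-out is $-z_1$. ∎

**Proof of Lemma 4.3.** Take $V=0$ and, on each site, $H_0=[\,|1\rangle\langle1|^{\otimes(K+1)}]_m$. Its eigenvalue at weight $w$ is $\binom{w}{K+1}/\binom{m}{K+1}$, which vanishes exactly when $w\le K$. Links and read-outs compress correctly by definition.

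It remains to realise the on-site terms. Splitting off $K$ qubits gives $|w\rangle=\sum_uc_{w,u}|u\rangle|w-u\rangle$, with $c_{w,u}\ge0$, and $c_{w,w}>0$ for $w\le K$. For $T$ supported on $\mathrm{Sym}^K$ and $w,w'\le K$,
$$\langle w|[T]_m|w'\rangle=\sum_{j\ge0}c_{w,w-j}\,c_{w',w'-j}\,T_{w-j,w'-j}.$$
This linear system is triangular with nonzero diagonal, and it respects adjoints. Every Hermitian on-site term is therefore the compression of some $[T]_m$ with $T$ Hermitian. ∎

**Proof of Lemma 4.4.** Let $m=2^{k-1}$. Consider a target site $\mathrm{Sym}^{2m}$ with on-site term $[R]_{2m}$. This term depends only on the compression of $R$ to $\mathrm{Sym}^{k+1}$.

*Step 1: splitting off one factor.* For $|a|^2+|b|^2=1$, the vectors $|0'\rangle=a^*|0\rangle+b^*|1\rangle$ and $|1'\rangle=-b|0\rangle+a|1\rangle$ are orthonormal. The entry $\langle0'|^{\otimes(k+1)}R\,|1'\rangle^{\otimes(k+1)}$ is a homogeneous polynomial in $(a,b)$ of degree $2k+2$, so it has a nontrivial zero. An approximate zero, found on a polynomial-size net, suffices by Remark 3.3.

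Work in the qubit basis given by this zero. In the associated Dicke basis, the entries $(0,k+1)$ and $(k+1,0)$ of $R$ vanish. We also have
$$|w\rangle=\sqrt{\tfrac{k+1-w}{k+1}}\,|w\rangle|0\rangle+\sqrt{\tfrac{w}{k+1}}\,|w-1\rangle|1\rangle .$$
Let $T_0,T_1$ range over Hermitian operators supported on $\mathrm{Sym}^k$. Then $[T_0\otimes|0\rangle\langle0|]_{k+1}$ ranges over all Hermitian matrices on weights $0,\dots,k$, and $[T_1\otimes|1\rangle\langle1|]_{k+1}$ over those on weights $1,\dots,k+1$. Together they cover every entry except the two that vanish. Hence
$$[R]_{2m}=[T\otimes Z]_{2m}+[T']_{2m}\tag{4}$$
for Hermitian $T,T'$ supported on $\mathrm{Sym}^k$.

*Step 2: the gadget.* Replace the site by two sites $A,B$, each equal to $\mathrm{Sym}^m$, and take $H_0=1-\mathbf s_A\cdot\mathbf s_B$. On total spin $S$, its eigenvalue is $2\big(m(m+1)-S(S+1)\big)/m^2$. So its kernel is $\mathrm{Sym}^{2m}$, and its next eigenvalue is $4/m$, at $S=m-1$.

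Write $z_A,T_A$ for $[Z]_m,[T]_m$ on $A$, and likewise on $B$. For a small $\zeta>0$, put
$$D=z_A-z_B,\qquad V=\zeta^{-1}D+\frac\zeta k(T_A-T_B).$$
Exchange symmetry gives $\mathcal V^\dagger D\mathcal V=\mathcal V^\dagger V\mathcal V=0$. As a component of a vector operator, $D$ changes the total spin by at most one. Hence $\Sigma D\mathcal V=(m/4)D\mathcal V$.

Now expand $z_A=\frac1m\sum_{i\in A}Z_i$, and separate the $k$ qubits on which $T$ acts from the other $m-k$. With all brackets taken on $2m$ qubits,
$$
\mathcal V^\dagger\{z_A,T_A\}\mathcal V=\tfrac km[\{Z_1,T\}]+\tfrac{2(m-k)}m[T\otimes Z],\qquad\mathcal V^\dagger\{z_B,T_A\}\mathcal V=2[T\otimes Z].
$$
The same identities hold with $A$ and $B$ exchanged. Similarly, $\mathcal V^\dagger D^2\mathcal V=\frac2m(1-[Z\otimes Z])$. Therefore
$$
-\mathcal V^\dagger V\Sigma V\mathcal V=[T\otimes Z]-\tfrac12[\{Z_1,T\}]-\frac{1-[Z\otimes Z]}{2\zeta^2}+O(\zeta^2\|T\|^2).
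$$

Let $W$ contain $[T'+\frac12\{Z_1,T\}]_m$ on $A$, together with $(1-z_Az_B)/(2\zeta^2)$. By (4), the effective on-site term is $[R]_{2m}+O(\zeta^2\|T\|^2)$. An inverse-polynomial $\zeta$ makes the total error as small as required.

Both $\mathbf s_A$ and $\mathbf s_B$ compress to the spin of the target site. In $W$, attach the left link to $A$ and the right link to $B$. Attach the read-out to $A$ on the first site. Every term used belongs to $\mathcal S_k$. ∎

### 2. A supporting calculation for mediators

Insert a mediator in a bond $(i,j)$. Let $l$ and $r$ be its leftmost and rightmost spins, which may coincide. Let its Hamiltonian $H_0\succeq0$ have a unique zero-energy state $g$. For real matrices $L_1,L_2$, put
$$
V=\boldsymbol\sigma_i^TL_1(\boldsymbol\sigma_l-\langle\boldsymbol\sigma_l\rangle_g)+(\boldsymbol\sigma_r-\langle\boldsymbol\sigma_r\rangle_g)^TL_2\boldsymbol\sigma_j,\qquad\chi_{ab}=\operatorname{Re}\langle g|\sigma_l^a\Sigma\sigma_r^b|g\rangle .
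$$
Then $\mathcal V^\dagger V\mathcal V=0$. Since $\Sigma g=0$, expanding gives
$$-\mathcal V^\dagger V\Sigma V\mathcal V=\boldsymbol\sigma_i^T(-2L_1\chi L_2)\boldsymbol\sigma_j+(\text{on-site terms}).\tag{5}$$
We cancel the on-site terms in $W$. Thus the links $tL_1$ and $tL_2$ generate the link $-2L_1\chi L_2$.

For a single spin with $H_0=(1-\mathbf n\cdot\boldsymbol\sigma)/w$,
$$\langle g|\sigma^a\Sigma\sigma^b|g\rangle=\frac w2\Big((P_{\mathbf n})_{ab}+i\sum_c\epsilon_{abc}n_c\Big),\qquad\chi=\frac w2P_{\mathbf n}.\tag{6}$$

### 3. From qubit chains to the Heisenberg chain

**Proof of Lemma 4.5.** On each bond with $\det M<0$, use the two-spin mediator
$$H_0=10-4(Z_l+Z_r)-7X_lX_r-Y_lY_r .$$
Its link has determinant zero. Its eigenvectors are
$$g=\frac{3|00\rangle+|11\rangle}{\sqrt{10}},\qquad|\pm\rangle=\frac{|01\rangle\pm|10\rangle}{\sqrt2},\qquad e=\frac{|00\rangle-3|11\rangle}{\sqrt{10}},$$
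with energy $0$ for $g$, $2$ for $|+\rangle$, $18$ for $|-\rangle$ and $20$ for $e$. Taking the upper sign for $l$,
$$
X_{l,r}\,g=\frac{4|+\rangle\mp2|-\rangle}{\sqrt{20}},\qquad Y_{l,r}\,g=i\,\frac{2|+\rangle\mp4|-\rangle}{\sqrt{20}},\qquad Z_{l,r}\,g=\tfrac45g+\tfrac35e .
$$
Hence $\chi=\operatorname{diag}(7/18,\,1/18,\,9/500)$, which has positive determinant. Choose $L_1=I$ and $L_2=-\frac12\chi^{-1}M$. Both have positive determinant, and (5) gives the link $M$. ∎

**Proof of Lemma 4.6.** First consider a set of pairwise disjoint bonds, and let $(i,j)$ be one of them. If the smallest singular value of its link is below the error allowed per bond, set that value to zero. The link then has rank at most two and needs no gadget.

Otherwise $\det M>0$, so proper rotations of the two spin frames give $M=\operatorname{diag}(m_1,m_2,m_3)$ with positive entries. Insert a spin $q$ between $i$ and $j$, and take
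$$
H_0=\frac12\Big(1-\frac{X_q+Z_iZ_q}{\sqrt2}\Big),\qquad V=a(\sqrt2X_q-1)X_j+b\,Y_qY_j-c\,\frac{X_i+Y_iY_q}{\sqrt2}.
$$
The bond $(i,q)$ carries only $ZZ$ and $YY$, and the bond $(q,j)$ only $XX$ and $YY$. Both links have rank two.

Let $U=\exp(-i\pi Y_q/4+i\pi Z_iY_q/8)$. The map $A\mapsto U^\dagger AU$ fixes $Z_i$ and $Y_q$, and sends
$$
X_q\mapsto\frac{Z_iX_q+Z_q}{\sqrt2},\quad Z_q\mapsto\frac{Z_iZ_q-X_q}{\sqrt2},\quad X_i\mapsto\frac{X_i+Y_iY_q}{\sqrt2},\quad Y_i\mapsto\frac{Y_i-X_iY_q}{\sqrt2}.
$$
It follows that
$$U^\dagger H_0U=|1\rangle\langle1|_q,\qquad U^\dagger VU=a(Z_iX_q+Z_q-1)X_j+bY_qY_j-cY_iY_q .$$

Take $\mathcal V=U|0\rangle_q$. Then $V\mathcal V=U|1\rangle_q\,\Gamma$, where $\Gamma=aZ_iX_j+i(bY_j-cY_i)$. So $\mathcal V^\dagger V\mathcal V=0$, and
$$-\mathcal V^\dagger V\Sigma V\mathcal V=-\Gamma^\dagger\Gamma=2ac\,X_iX_j+2bc\,Y_iY_j+2ab\,Z_iZ_j-(a^2+b^2+c^2).$$
Up to a constant, which $W$ cancels, this is the desired link when
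$$a=\sqrt{\frac{m_1m_3}{2m_2}},\qquad b=\sqrt{\frac{m_2m_3}{2m_1}},\qquad c=\sqrt{\frac{m_1m_2}{2m_3}}.$$
These numbers are polynomially bounded.

The spin $\boldsymbol\sigma_i$ compresses to $D^{-1}\boldsymbol\sigma_i$, where $D=\operatorname{diag}(\sqrt2,\sqrt2,1)$. Let $W$ contain all the remaining target terms, with $\boldsymbol\sigma_i$ replaced by $D\boldsymbol\sigma_i$. This changes neither the rank nor the sign of the determinant of any other link. If $i=1$, the read-out direction $\mathbf u$ becomes $D\mathbf u/|D\mathbf u|$, with $\alpha\ge1/\sqrt2$.

Apply this reduction to the odd bonds of the original chain, and then to its even bonds. After the two rounds every link has rank at most two. ∎

**Proof of Lemma 4.7.** Rotating the spin frames by $R_i\in SO(3)$ replaces $M_i$ by $R_i^TM_iR_{i+1}$. Start with $R_1=I$. Given $R_i$, take a polar decomposition $-R_i^TM_i=SR$ with $S\succeq0$. Since $S$ is singular, we can arrange $\det R=1$ by a reflection along $\ker S$. Set $R_{i+1}=R^T$.

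Every link now has the form $-S$, where
$$S=s_1\mathbf e_1\mathbf e_1^T+s_2\mathbf e_2\mathbf e_2^T,\qquad s_1\ge s_2\ge0,$$
for an orthonormal frame $\mathbf e_1,\mathbf e_2,\mathbf e_3$. Within the allowed error, we may assume that $s_1$ is at least inverse-polynomial. Put
$$\mathbf n=\sqrt{1-s_2/s_1}\,\mathbf e_2+\sqrt{s_2/s_1}\,\mathbf e_3.$$
Use the mediator (6) with $w=s_1$ and $L_1=L_2=-P_{\mathbf e_3}$. By (5), it generates $-s_1P_{\mathbf e_3}P_{\mathbf n}P_{\mathbf e_3}=-S$. The new links are $-tP_{\mathbf e_3}$ with $t\ge1$. ∎

**Proof of Lemma 4.8.** Use the mediator (6) with $L_1=L_2=JI$. Since $J^2=1$, (5) gives the link $-wP_{\mathbf n}$. By (6), the second-order on-site term on each of the two spins is $-w(1-\mathbf n\cdot\boldsymbol\sigma)$. Cancelling these terms gives (2), in which every link is $tJI$. ∎

## Appendix D: Proofs of Main Results in Section V

**Proof of Proposition 5.1.** Use positions $1,\dots,N+1$. Each holds a clock symbol from $\{\mathsf l,\mathsf r,\mathsf f,\triangleleft,\triangleright\}$ and a data cell spanned by $|0\rangle$, $|1\rangle$ and a blank.

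*The clock.* The legal clock strings are
$$\mathsf l^{\,j-1}\,h\,\mathsf r^{\,k-j}\,\mathsf f^{\,N+1-k},\qquad1\le j\le k\le N,\quad h\in\{\triangleleft,\triangleright\}.$$
These are exactly the strings that start with $\mathsf l$ or a head $h$, end with $\mathsf f$, and contain only the adjacent pairs $\mathsf{ll},\mathsf lh,h\mathsf r,h\mathsf f,\mathsf{rr},\mathsf{rf},\mathsf{ff}$. Give each violation a unit penalty.

Let $C$ swap two cells if neither is blank, and act trivially otherwise. Let $g_k$ be two-qubit gates, chosen below, which act trivially if either cell is blank. The transition rules are as follows. Here $1\le j\le N-1$, and each gate acts on cells $j,j+1$.

| Rule | First position | Gate |
|---|---|---|
| $\triangleleft\,\mathsf f\to\triangleright\,\mathsf f$ | $1$ | $I$ |
| $\triangleleft\,\mathsf r\to\triangleright\,\mathsf r$ | $1$ | $I$ |
| $\mathsf l\,\triangleleft\to\triangleleft\,\mathsf r$ | $j$ | SWAP |
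| $\triangleright\,\mathsf r\,\mathsf r\to\mathsf l\,\triangleright\,\mathsf r$ | $j$ | $C$ |
| $\triangleright\,\mathsf r\,\mathsf f\to\mathsf l\,\triangleright\,\mathsf f$ | $j$ | $g_{j+1}C$ |
| $\triangleright\,\mathsf f\,\mathsf f\to\mathsf l\,\triangleleft\,\mathsf f$ | $j$ | $I$ |

In round $k$, the head moves from position $k$ to position $1$, turns, and returns to $k$. It then steps to $k+1$. The rules preserve legality in both directions, and they arrange the $L$ legal strings in a single path $c_0,\dots,c_{L-1}$.

*The data.* Initially, cells $1,\dots,p$ hold the input and all others are blank. Put $g_k=I$ for $k\le p$. In these rounds the two sweeps cancel.

At the start of a round $k>p$, the qubits occupy cells $k-p,\dots,k-1$. The leftward sweep shifts them one cell to the right. The rightward sweep carries the leftmost qubit to cell $k$, and $g_k$ then acts on the last two qubits.

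So in each subsequent block of $p$ rounds, the gates $g_k$ meet the pairs $(p,1),(1,2),\dots,(p-1,p)$, and the qubits return to their original order. Apply one circuit gate per block and set the other $g_k$ to $I$. After round $N$, qubits $p-1$ and $p$ occupy cells $N-1$ and $N$.

*The Hamiltonian.* For each rule $u\to v$ with gate $U$, other than the first, include
$$|u\rangle\langle u|+|v\rangle\langle v|-|v\rangle\langle u|\otimes U-|u\rangle\langle v|\otimes U^\dagger.$$
For the first rule, include $(\mu|u\rangle-|v\rangle)(\mu\langle u|-\langle v|)$.

Let $\iota_i$ project onto the permitted initial states of cell $i$. For $i\ge2$, include $|\mathsf f\rangle\langle\mathsf f|_i\otimes(1-\iota_i)$. For $i=1$, include $1-\iota_1$ conditioned on the symbols $\triangleleft\,\mathsf f$ at positions $1,2$. No gate has touched a cell at any time when it is tested.

*The gap.* All terms are positive semidefinite and preserve the legal subspace, whose complement has energy at least one. On the legal subspace, undo the gates conditionally on the clock. The transition terms become the quadratic form
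$$Q(x)=|x_1-\mu x_0|^2+\sum_{a=1}^{L-2}|x_{a+1}-x_a|^2.$$
The input terms vanish on the range of $\bigotimes_i\iota_i$. On its complement they dominate $|c_0\rangle\langle c_0|$.

Telescoping and Cauchy–Schwarz give $\|x\|^2\le L^2(Q(x)+|x_0|^2)$. Thus incorrect inputs have energy at least $L^{-2}$. By rank-one interlacing, the second eigenvalue of $Q$ is also at least $L^{-2}$. The kernel consists of the histories of correct inputs, with clock amplitudes proportional to $(1,\mu,\dots,\mu)$. This proves items 1 and 3.

*The observables.* Only $c_{L-1}$ has $\triangleright$ at position $N$, and it has probability $\omega$. Let $O$ project onto this symbol with $|1\rangle$ in cell $N$. Let $F$ project onto this symbol with $|0\rangle$ in cell $N-1$. This gives item 2.

Finally, group the positions in pairs and reverse their order. The sites then have dimension $15^2=225$, all terms are nearest-neighbour, and $O$ acts on the first site. ∎

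**Proof of Proposition 5.2.**

*Step 1: the probe.* Place $G$ on sites $1,\dots,N_G$ and $\bar G$ on sites $-1,\dots,-N_G$. Complex conjugation reverses $Y$, so it replaces each axis $\mathbf n$ by $\bar{\mathbf n}=(n_x,-n_y,n_z)$. In particular, $\bar G\in\mathcal X$.

Put $\rho=\max(2/\tau,1/\eta)\ge24$, and define
$$\mathbf b(s)=\big(\rho\sin2\pi s,\;0,\;c+\rho+\rho\cos2\pi s\big),$$
$$K(s)=t_1^2(\bar G+G)-\tfrac12\boldsymbol\sigma_0^TP_{\mathbf y}(\boldsymbol\sigma_{-1}+\boldsymbol\sigma_1)+\mathbf b(s)\cdot\boldsymbol\sigma_0 .$$
For $t_1\ge1$, this chain lies in $\mathcal X$. Apply Lemma 3.2 with $H_0=\bar G+G-2\lambda_0(G)$ and $V=0$. Up to the shift $2t_1^2\lambda_0(G)$, the effective Hamiltonian of spin $0$ is
$$h(s)=\big(\mathbf b(s)-P_{\mathbf y}\mathbf v\big)\cdot\boldsymbol\sigma_0 .$$

*Step 2: the winding.* The curve $\mathbf b$ is a circle of radius $\rho$ in the $xz$-plane. If $v_z\le c-\tau$, then $P_{\mathbf y}\mathbf v$ is at distance at least $\rho+\tau$ from its centre. If $v_z\ge c+\tau$, then $v_z-c\in[\tau,3]$, and the squared distance is at most
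$$1+(\rho-\tau)^2\le(\rho-\tau/2)^2.$$
Thus $h(s)$ has gap at least $\tau$ for all $s$. Its field winds once around zero if $v_z>c$, and does not wind otherwise.

Let $\theta(s)$ be a continuous angle of this field, measured from the $z$-axis. Then
$$u(s)=-\sin(\theta/2)|0\rangle+\cos(\theta/2)|1\rangle$$
is a real, continuous ground state of $h(s)$. It satisfies $u(1)=-u(0)$ if $v_z>c$, and $u(1)=u(0)$ otherwise.

Choose $t_1$ so that Lemma 3.2 gives eigenvalue error at most $\tau/8$ and state error at most $\eta$, for all $s$. The lemma does not involve $\|H_0\|$, so $t_1=\mathrm{poly}(1/\gamma,1/\tau,1/\eta)$ suffices.

*Step 3: uniform couplings.* Replace every link of $K(s)$ by (2), with parameter $t_2$. Use the axes $\mathbf n$ and $\bar{\mathbf n}$ on mirror-image bonds. In particular, use $\mathbf y$ and $-\mathbf y$ on the two central bonds. Call the result $\tilde K(s)$.

The replacement does not depend on $s$. One polynomial $t_2\ge4\pi^2\rho$ therefore gives eigenvalue error at most $\tau/8$ and state error at most $\eta$, for all $s$. After dropping a known constant, $H(s)=\tilde K(s)/t_2$ has the form (1) with $r=\rho/t_2$. Its gap is at least $\tau/(2t_2)$. Its ground state is within $2\eta$ of
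$$\psi(s)=\bar\Phi\otimes u(s)\otimes\Phi,$$
where $\Phi$ is $\phi$ tensored with the mediator states of the right half.

*Step 4: the three claims.* Let $\Theta$ be the reflection of the chain composed with complex conjugation. It commutes with $H(s)$ by construction, and it fixes $\psi(s)$ because $u(s)$ is real. Since $2\eta<1$, the overlap of $\psi(s)$ with the ground state never vanishes. Lemma 2.1 proves item 1.

At $s=0$, the field of $h$ has $z$-component at least $2\rho-3\ge\rho$, and $x$-component at most one in modulus. So $u(0)$ is within $1/\rho\le\eta$ of $|1\rangle$, which proves item 2.

Put $\varepsilon_*=1/(2t_1^2)$. If $|\lambda_0(G)|\le\varepsilon_*$, the two lowest eigenvalues of $\tilde K(0)$ are within $2$ of those of $h(0)$. The latter are at most $-\rho$ and at least $\rho$. Hence zero separates the two lowest eigenvalues of $\tilde K(0)$ with margin at least one. Rescaling and shifting gives item 3. ∎

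**Proof of Theorem 5.3.** Containment follows from Ref. [3].

For hardness, take a circuit for a BQP instance, with output qubit $p$ and acceptance probability $p_{\rm acc}$. Pad it so that $N$ is at least the input length. Fix an inverse-polynomial $\eta\le1/10$. Apply Proposition 5.1 with $\mu$ small enough that the ground state is within $\eta/2$ of a basis state.

Apply Theorem 4.9 with gap parameter $L^{-2}$ and accuracy
$$\varepsilon=\min\{\eta/2,\;L^{-2}/4,\;\alpha_0\omega/36\}.$$
This gives $G\in\mathcal X$ with gap at least $L^{-2}/2$. The class $\mathcal X$ is invariant under global rotations, so we may take its read-out to be $Z_1$.

By (C2), the ground state of $G$ is within $\eta$ of a known product $\xi$ of constant-size blocks. By (C2) and (C3),
$$|v_z-\alpha\omega p_{\rm acc}-\beta|\le3\varepsilon .$$
Put $c=\beta+\alpha\omega/2$ and $\tau=\alpha_0\omega/12$. Since $O$ has eigenvalues $0$ and $1$, (C3) gives $|c|\le1+\varepsilon$. If $p_{\rm acc}\ge2/3$, then $v_z\ge c+\tau$. If $p_{\rm acc}\le1/3$, then $v_z\le c-\tau$.

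Proposition 5.2 now gives a family (1) with $\vartheta=\pi$ on yes-instances and $\vartheta=0$ on no-instances. As the guiding state, take $\bar\xi\otimes|1\rangle\otimes\xi$ together with the mediator states. It is within $5\eta$ of the ground state of $H(0)$, so its squared overlap is at least $1-25\eta^2$.

The number of spins is $n=\Theta(N)$, with constants independent of $\eta$. Every $\delta_0\le1-1/\mathrm{poly}(n)$ can therefore be attained. ∎

**Proof of Theorem 5.4.** Containment follows from Ref. [3].

For hardness, take the two verifiers for an input $x$, padded to the same witness length. Marriott–Watrous amplification [15] gives polynomial-size verifiers whose acceptance operators have the same eigenvectors. It sends eigenvalues at least $2/3$ to at least $1-2^{-|x|}$, and eigenvalues at most $1/3$ to at most $2^{-|x|}$.

Add a witness qubit that selects which verifier is run, with $|1\rangle$ selecting the yes-verifier. Make it qubit $p$, and write the acceptance bit to qubit $p-1$. The acceptance operator is $\mathsf Q=\mathsf Q_{\rm no}\oplus\mathsf Q_{\rm yes}$. It has exactly one large eigenvalue, and in the corresponding eigenvector qubit $p$ equals the answer.

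Apply Proposition 5.1 with $\mu=1$, and form
$$H'=t_0^2H_{\rm hist}+\omega^{-1}F.$$
By Lemma 3.2, its effective Hamiltonian is $1-\mathsf Q$. Choose $t_0$ large, apply Theorem 4.9, and rotate the read-out to $Z_1$. For any sufficiently small inverse-polynomial $\delta$, and all large $|x|$, we obtain $G\in\mathcal X$ such that:

- $|\lambda_0(G)|\le2^{-|x|}+\delta$, and the gap of $G$ is at least $1/2$;
- $v_z$ is within $\delta$ of $\beta+\alpha\omega$ on yes-instances, and within $\delta$ of $\beta$ on no-instances.

Use Proposition 5.2 with $\gamma=1/2$, $c=\beta+\alpha\omega/2$, $\tau=\alpha_0\omega/12$ and $\eta=1/10$. The resulting $\varepsilon_*$ is inverse-polynomial in $|x|$ and does not depend on $\delta$. We may therefore choose $\delta\le\min(\tau,\varepsilon_*/2)$.

Then $|\lambda_0(G)|\le\varepsilon_*$ for all but finitely many $x$, and the exceptions can be hard-wired into the reduction. Items 1 and 3 of Proposition 5.2 give the required instance. ∎

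**Proof of Corollary 5.5.** Containment in QMA is standard [13]. Deciding the ground energy of chains in $\mathcal C_8$ to inverse-polynomial precision is QMA-hard [7]. Apply Theorem 4.9 with $\varepsilon$ equal to a quarter of the promise gap. Condition (C1) holds without any assumption on the spectral gap. Dividing by the common polynomial coupling strength, and absorbing the constant term into the thresholds, gives the stated form with an inverse-polynomial promise gap. ∎
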